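\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{parskip}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{booktabs,float}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\set}{\{}{\}}
\newcommand{\defn}[1]{\emph{#1}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\rationals}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
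\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Odd-distance sets in $\ell_p$ and the parity of $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every odd integer $p\geq 3$, we construct $2^{\Omega(n^{1/(p+1)})}$ points in $\mathbb{R}^n$ whose pairwise $\ell_p$-distances are odd integers. For even $p$, no more than $(p-1)n+2$ such points exist. Together with the known case $p=1$, this shows that, for integer $p$, the largest odd-distance set has linear size if $p$ is even and superpolynomial size if $p$ is odd. In contrast, equilateral sets have size $O(n\log n)$ for every fixed finite $p$.
\end{abstract}

\maketitle

\section{Introduction}

A set of points in a metric space is \defn{equilateral} if it determines a single distance, and it is an \defn{odd-distance set} if every distance between two of its points is an odd integer. Let $e_p(n)$ and $\odd_p(n)$ be the largest sizes of such sets in $\reals^n$ with the $\ell_p$-norm. Rescaling gives $\odd_p(n)\geq e_p(n)$, and we are interested in when these two quantities are far apart.

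The first of them is known up to a logarithmic factor. For $1<p<\infty$ we have $e_p(n)\geq n+1$, and Kusner~\cite{Guy83} conjectured that this is tight. Ge, Xu and Zhou~\cite{GXZ26} recently confirmed the conjecture for $2\leq p\leq 4$, while it fails for $1<p<2$~\cite{Swa04} and for $p>4$~\cite{Cha26,Xio26}. The upper bounds relevant to us are collected in Table~\ref{tab:eq}.

\begin{table}[H]
\centering
\begin{tabular}{lll}
\toprule
& \multicolumn{2}{l}{Upper bound}\\
\midrule
$p$ odd & $O_p(n\log n)$ & Alon and Pudl\'ak~\cite{AP03}\\
$p$ even & $pn/2+1$ & Swanepoel~\cite{Swa04}\\
$2\leq p\leq 4$ & $n+1$ & Ge, Xu and Zhou~\cite{GXZ26}\\
$1\leq p<\infty$ & $O_p(n\log n)$ & Ge, Xu and Zhou~\cite{GXZ26}\\
$p=\infty$ & $2^n$ & Petty~\cite{Pet71}\\
\bottomrule
\end{tabular}
\medskip
\caption{Upper bounds for $e_p(n)$.}\label{tab:eq}
\end{table}

Odd-distance sets go back to Graham, Rothschild and Straus~\cite{GRS74}, who solved the Euclidean problem. Golovanov, Kupavskii and Sagdeev~\cite{GKS23} took up the question for $\ell_p$-norms, settling $p=\infty$ and giving bounds for $p=1$. Espuny D\'iaz, Hogan, Illingworth, Michel, Portier and Yan~\cite{EHIMPY25} then found an exponential construction for $p=1$. Table~\ref{tab:odd} lists these results. We know of no published work on any other value of $p$.

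\begin{table}[H]
\centering
\begin{tabular}{lllll}
\toprule
& \multicolumn{2}{l}{Lower bound} & \multicolumn{2}{l}{Upper bound}\\
\midrule
$p=1$ & $2^n$ & \cite{EHIMPY25} & $O(n!\,n\log n)$ & \cite{GKS23}\\
$p=2$ & $n+1$ & simplex & $n+2$ & \cite{GRS74}\\
$p=\infty$ & $2^n$ & cube & $2^n$ & \cite{GKS23}\\
\bottomrule
\end{tabular}
\medskip
\caption{Published bounds for $\odd_p(n)$.}\label{tab:odd}
\end{table}

Among these three norms, only $\ell_1$ substantially separates the two problems, and the construction in~\cite{EHIMPY25} relies on this norm being linear on each orthant. For $1<p<\infty$ the norm is strictly convex, and each pair of points imposes a Diophantine condition: a sum of $n$ real $p$th powers has to be the $p$th power of an odd integer. As $N$ points have only $nN$ coordinates with which to meet $\binom N2$ conditions, one might expect $\odd_p(n)$ to be close to linear.

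Our main result is that this is far from true whenever $p$ is an odd integer.

\begin{restatable}{theorem}{mainthm}\label{thm:main}
For every odd integer $p\geq3$ there is $c_p>0$ such that, for all $n\geq 1$,
\[
\odd_p(n)\geq 2^{c_p n^{1/(p+1)}}.
\]
Moreover, for every integer $q\geq2$, there is a set of at least $2^{c_p n^{1/(p+1)}}$ points in $\rationals^n$ whose pairwise $\ell_p$-distances are integers congruent to $1$ modulo $q$.
\end{restatable}

For instance, $e_3(n)=n+1$, whereas $\odd_3(n)\geq 2^{cn^{1/4}}$. The assumption that $p$ is odd cannot be dropped, as a short rank argument extends the Euclidean bound to all even $p$.

\begin{restatable}{proposition}{evenprop}\label{prop:even}
If $p\geq 2$ is an even integer, then $\odd_p(n)\leq (p-1)n+2$.
\end{restatable}

Combined with~\cite{EHIMPY25}, these results decide for every positive integer $p$ whether the two problems have the same order of magnitude. If $p$ is even, then $\odd_p(n)$ and $e_p(n)$ are both $\Theta_p(n)$. If $p$ is odd, then $\odd_p(n)$ outgrows every power of $e_p(n)$.

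Some norms admit arbitrarily large odd-distance sets already in the plane (see the discussion in~\cite{GKS23}), so we also record that $\odd_p(n)$ is finite for odd $p$.

\begin{restatable}{proposition}{finiteprop}\label{prop:finite}
If $p\geq1$ is an odd integer, then $\odd_p(n)\leq ((p-1)n+2)^{2^{n-1}}$.
\end{restatable}

We do not determine the rate of growth of $\odd_p(n)$ for odd $p$. In particular, we do not know whether $\odd_3(n)$ is at least exponential. Our methods say nothing about non-integer~$p$.

\section{Proofs}

If $f_1,\dots,f_n$ are the coordinate functions of a point set, then the $p$th powers of its distances are the sums $\sum_i\abs{f_i(y)-f_i(x)}^p$. We will define a convex cone of such sums, on a set of $2^h$ points, that has dimension only $O_p(h^{p+1})$. As in the work of Ball~\cite{Bal90}, Carath\'eodory's theorem turns any element of the cone into a point set of at most that dimension. The main task is to find an \emph{interior} point of the cone whose values are $p$th powers of rational numbers. There is then room to add a small constant to all of the distances, and this makes them odd after rescaling.

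Until Theorem~\ref{thm:main} is proved, fix an odd integer $p=2m+1\geq3$ and an integer $h\geq1$. Our points are indexed by $X\coloneqq\set{-1,1}^h$. For $k\in[h]$, let $E_k$ consist of the pairs $(x,y)\in X^2$ with $x_k=-1$, $y_k=1$ and $x_j=y_j$ for all $j<k$. Any two distinct elements of $X$ appear together exactly once in $E\coloneqq E_1\cup\dots\cup E_h$. A \defn{kernel} is a function $E\to\reals$, and kernels are multiplied pointwise. For a function $f$ on $X$, write
\[
\Delta f(x,y)\coloneqq f(y)-f(x).
\]
Let $\chi_j(x)\coloneqq x_j$, so that on $E_k$ we have $\Delta\chi_k=2$ and $\Delta\chi_j=0$ for $j<k$.

Call $f\colon X\to\reals$ \defn{lexicographic} if $\Delta f$ has a constant non-zero sign on each $E_k$. For example, if $\abs{c_k}>\sum_{j>k}\abs{c_j}$ for all $k$, then $\sum_jc_j\chi_j$ is lexicographic, with sign $\sgn c_k$ on $E_k$. Small perturbations of a lexicographic function do not change these signs. For $k\in[h+1]$, let $s_k$ be the kernel that equals $-1$ on $E_j$ for $j<k$ and $1$ on $E_j$ for $j\geq k$. Then
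\begin{equation}\label{eq:select}
\one_{E_k}=(s_k-s_{k+1})/2\qquad\text{for all }k\in[h].
\end{equation}
Since $p$ is odd, $\abs{\Delta f}^p=s_k(\Delta f)^p$ whenever $\sgn\Delta f=s_k$. Together with~\eqref{eq:select}, this is what will let us adjust the distances on each $E_k$ separately.

All the sign patterns $s_k$ occur in a single two-dimensional space of functions. Indeed, for small $\delta>0$, the functions $\sum_jj\delta^j\chi_j$ and $\sum_j\delta^j\chi_j$ take values in $(-1,1)$, and their combination $\sum_j(j-k+\frac12)\delta^j\chi_j$ has sign pattern $s_k$. Rational points are dense in the unit circle, so we can fix $\alpha,\beta\colon X\to\rationals(\ii)$ with $\abs{\alpha}=\abs{\beta}=1$ such that
\[
u_k\coloneqq\im\alpha-(k-\tfrac12)\im\beta
\qquad\text{satisfies}\qquad
\sgn\Delta u_k=s_k\quad\text{for all }k\in[h+1].
\]
For $T\subseteq[h]$ and $D\geq0$, let $V(T,D)$ be the real span of the real and imaginary parts of the functions
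\begin{equation}\label{eq:monomial}
\alpha^\mu\beta^\nu\prod_{j\in S}\chi_j,\qquad\text{where }\mu,\nu\in\mathbb{Z},\quad\abs{\mu}+\abs{\nu}\leq D,\quad S\subseteq T.
\end{equation}
This space has dimension at most $(2D+1)^22^{\abs{T}}$, and $V(T,D)\cdot V(T,D')\subseteq V(T,D+D')$. Put
\[
V_T\coloneqq V(T,4p)\qquad\text{and}\qquad Z\coloneqq\sum_{j\in[h]}V(\set{j},2).
\]
Choose a basis $\phi_1,\dots,\phi_d$ of $Z$ consisting of rational-valued functions, each lying in some $V(\set j,2)$, with $\phi_j=\chi_j$ for $j\in[h]$. We write $\Delta\phi\coloneqq(\Delta\phi_1,\dots,\Delta\phi_d)$.

A pair $(k,T)$ with $k\in[h+1]$ and $\varnothing\neq T\subseteq[h]$ is \defn{admissible} if $\abs{T\setminus\set{k-1,k}}\leq p$. Let
\[
W\coloneqq\operatorname{span}\set[\big]{s_k\,\Delta f_1\dotsm\Delta f_p : (k,T)\text{ is admissible and }f_1,\dots,f_p\in V_T}.
\]
There are $O_p(h^{p+1})$ admissible pairs, and $\dim V_T=O_p(1)$ for each of them. Hence
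\begin{equation}\label{eq:dim}
\dim W=O_p(h^{p+1}).
\end{equation}
We first check that $W$ contains the kernels that we will need.

\begin{lemma}\label{lem:products}
Let $F$ be a monomial in $d$ variables that has degree at most $2p$ and involves at most $p$ of the variables. Then $\one_{E_k}F(\Delta\phi)\in W$ for all $k\in[h]$.
\end{lemma}

\begin{proof}
The functions $\phi_i$ involved all lie in $V(T,2)$ for some $T$ with $\abs T\leq p$. As $\Delta\chi_k=2$ on $E_k$, we may insert factors $\Delta\chi_k$ until we have a product of an odd number, at least $p$, of differences. Writing $\Sigma f(x,y)\coloneqq f(x)+f(y)$, direct expansion gives
\begin{align*}
\Delta f\,\Delta g&=2\Sigma(fg)-\Sigma f\,\Sigma g,\\
\Sigma f\,\Delta a\,\Delta b&=\Delta(fa)\,\Delta b+\Delta a\,\Delta(fb)-\Delta f\,\Delta(ab).
\end{align*}
So a product of four differences is a linear combination of products of two differences. Apply this repeatedly until every term is a product of exactly $p$ differences. In each term, each of the original factors is used exactly once, so all the functions that appear belong to $V(T\cup\set k,4p)$. Both $(k,T\cup\set k)$ and $(k+1,T\cup\set k)$ are admissible, and the claim follows from~\eqref{eq:select}.
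\end{proof}

Let $\cC$ be the convex cone generated by the kernels $\abs{\Delta f}^p$ for which either
\begin{itemize}
\item $f\in Z$ is lexicographic, or
\item $f\in V_T$ and $\sgn\Delta f=s_k$ for some admissible pair $(k,T)$.
\end{itemize}
By Lemma~\ref{lem:products} and the definition of $W$, we have $\cC\subseteq W$. The second condition holds on a neighbourhood of $u_k$ in $V_T$, so polarisation shows that $\cC$ spans $W$. Thus its interior in $W$, denoted by $\inter\cC$, is non-empty.

A kernel is \defn{tame on $E_k$} if it agrees on $E_k$ with a polynomial in $\Delta\phi$ of degree at most $p-1$. Such kernels arise from averaging over a sign. If $f\in Z$ and $\abs{\Delta f}<2c$ on $E_k$, then
\begin{equation}\label{eq:average}
\abs{\Delta(f+c\chi_k)}^p+\abs{\Delta(f-c\chi_k)}^p=(2c+\Delta f)^p+(2c-\Delta f)^p\qquad\text{on }E_k,
\end{equation}
and the terms $(\Delta f)^p$ cancel because $p$ is odd.

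The next lemma is the heart of the argument. It gives a kernel of low degree that can be perturbed in every direction of $W$, including the directions of degree up to $2p$ provided by Lemma~\ref{lem:products}. The proof enlarges the zero set of a supporting functional step by step, in the manner of facial reduction in convex optimisation~\cite{BW81}.

\begin{lemma}\label{lem:interior}
Some kernel in $\inter\cC$ is tame on each of $E_1,\dots,E_h$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:products}, the kernels that are tame on every $E_k$ form a subspace $W_0$ of $W$. Suppose that $W_0$ misses $\inter\cC$. Then some non-zero linear functional $\Lambda$ on $W$ vanishes on $W_0$ and is non-negative on $\cC$. Fix an admissible pair $(k,T)$ and, for $f\in Z\cup V_T$, let
\[
P(f)\coloneqq\Lambda\bigl(s_k(\Delta f)^p\bigr).
\]
We will show that $P$ vanishes on $V_T$. Since $(k,T)$ is arbitrary, polarisation then gives the contradiction $\Lambda=0$.

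First, $P$ vanishes on $Z$. For $\sigma\in\set{-1,1}^h$, let $w_\sigma\coloneqq\sum_j\sigma_j3^{-j}\chi_j$. If $z\in Z$ is small, then every $w_\sigma+z$ is lexicographic, and $\sum_\sigma\abs{\Delta(w_\sigma+z)}^p\in W_0$ by~\eqref{eq:average}. As $\Lambda$ is non-negative on each summand, it vanishes on each of them. Choosing $\sigma$ with $\sgn\Delta w_\sigma=s_k$, we see that the polynomial $P$ vanishes on a non-empty open subset of $Z$, and so on all of $Z$.

Now let $Y$ be a maximal subspace of $V_T$ that contains $\sum_{j\in T}V(\set j,2)$ and on which $P$ vanishes. Suppose that $Y\neq V_T$. Among the functions~\eqref{eq:monomial} defining $V_T$, pick $v\notin Y+\ii Y$ with $\abs\mu+\abs\nu+\abs S$ minimal. Then $v=ab$, where $b\in Y+\ii Y$ is another such function, and $a$ is one of $\alpha^{\pm1}$, $\beta^{\pm1}$ or $\chi_j$ with $j\in T$. Write $u\coloneqq u_k$, and note that $u\in Y$ and $a,u\bar a\in Y+\ii Y$.

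We claim that
\begin{equation}\label{eq:key}
\Delta u\,\abs{\Delta v}^2=2\re\bigl(\Delta(u\bar a)\,\Delta\bar b\,\Delta v\bigr)+\Delta u\,\bigl(\abs{\Delta a}^2-\abs{\Delta b}^2\bigr).
\end{equation}
To check this at a pair $(x,y)$, we may multiply $a$ and $b$ by constants of modulus one so that $a(x)=b(x)=1$. Let $A\coloneqq a(y)$, $B\coloneqq b(y)$ and $\omega\coloneqq(\bar B-1)(AB-1)$. Both $\omega$ and $\bar A\omega$ have real part $\re(1+A-B-AB)$. So the first term on the right of~\eqref{eq:key} is
\[
2\re\bigl((u(y)\bar A-u(x))\,\omega\bigr)=\Delta u\,\bigl(\abs{AB-1}^2-\abs{A-1}^2+\abs{B-1}^2\bigr),
\]
which proves the claim. The point of~\eqref{eq:key} is that $v$ appears twice on the left, but at most once in each term on the right.

Let $U\coloneqq\operatorname{span}\set{\re v,\im v}$. We prove by induction on $r\in\set{0,\dots,p}$ that
\begin{equation}\label{eq:vanish}
\Lambda(s_k\,\Delta f_1\dotsm\Delta f_p)=0\qquad\text{whenever }f_1,\dots,f_r\in U\text{ and }f_{r+1},\dots,f_p\in Y.
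\end{equation}
For $r=0$, this follows by polarising $P$ on $Y$. Let $r\geq1$. Every element of $U$ is a multiple of some $v_\theta\coloneqq\re(e^{\ii\theta}v)$. By polarisation again, it suffices to show that each of the polynomials
\[
R_\theta(f)\coloneqq\Lambda\bigl(s_k(\Delta f)^{p-r}(\Delta v_\theta)^r\bigr),\qquad f\in Y,
\]
vanishes on the open set $\Omega\coloneqq\set{f\in Y:\sgn\Delta f=s_k}$, which contains $u$. For $f\in\Omega$ and small real $t$, the induction hypothesis gives
\[
0\leq P(f+tv_\theta)=\binom prR_\theta(f)\,t^r+O(\abs{t}^{r+1}).
\]
If $r$ is odd, this forces $R_\theta(f)=0$. If $r$ is even, it gives $R_\theta\geq0$ on $\Omega$, and we consider
\[
R(f)\coloneqq\int_0^{2\pi}R_\theta(f)\,d\theta=\gamma_r\,\Lambda\bigl(s_k(\Delta f)^{p-r}\abs{\Delta v}^r\bigr),
\]
where $\gamma_r>0$ is a constant. The derivative of $R$ at $f\in Y$ in the direction $u$ is a multiple of
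\[
\Lambda\bigl(s_k(\Delta f)^{p-r-1}\abs{\Delta v}^{r-2}\cdot\Delta u\,\abs{\Delta v}^2\bigr).
\]
Substitute~\eqref{eq:key} and expand into real and imaginary parts. Each resulting term has $p$ differences, of which at most $r-1$ come from $U$ and the rest from $Y$. So the derivative is zero by induction, and $R(f)=R(f+u)$ for all $f\in Y$. Since $R\geq0$ near $u$, it follows that $R\geq0$ near $0$. But $R$ is homogeneous of odd degree $p-r$, so $R=0$. For $f\in\Omega$, the function $\theta\mapsto R_\theta(f)$ is therefore continuous and non-negative with integral zero, so it vanishes.

This proves~\eqref{eq:vanish} for all $r$. Hence $P$ vanishes on $Y+U$, contrary to the maximality of~$Y$. So $Y=V_T$, as required.
\end{proof}

We will turn the kernel from Lemma~\ref{lem:interior} into a perfect $p$th power on one $E_k$ at a time. The target has the form $(t+Q/t)^p$, where $Q$ is a quadratic form in $\Delta\phi$ and $t$ is large. The terms with negative powers of $t$ are small, so an interior point can absorb them. The remaining terms must be produced exactly, and for this we use a variant of Hilbert's representation~\cite{Hil09} of a power of a quadratic form as a positive combination of powers of linear forms. For $c\in\reals^d$, write $\phi_c\coloneqq\sum_ic_i\phi_i$.

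\begin{lemma}\label{lem:moments}
There are a diagonal quadratic form $\Psi$ on $\reals^d$ with positive rational coefficients and a finite set $\cA\subseteq\reals^d$ with the following properties. For every $c\in\cA$, the function $\phi_c$ is lexicographic. Moreover, in the space of polynomials in $\zeta\in\reals^d$ of degree at most $p$,
\[
G(\zeta)\coloneqq\sum_{r=0}^m\binom pr\Psi(\zeta)^r
\]
is an interior point of the convex cone generated by $\set{(1+\langle c,\zeta\rangle)^p:c\in\cA}$.
\end{lemma}

\begin{proof}
By Gauss--Hermite quadrature~\cite[Section~3.4]{Sze75}, there is a random variable that takes exactly $p+1$ values, the zeros of the (probabilists') Hermite polynomial of degree $p+1$, and has the same first $p$ moments as a standard Gaussian. None of these values is $0$, as $p+1$ is even. Let $\xi_1,\dots,\xi_d$ be independent copies of this variable. On $E_k$ we have $\Delta(\sum_i\eta^i\xi_i\phi_i)=2\eta^k\xi_k+O(\eta^{k+1})$ as $\eta\to0$. So we can fix a rational $\eta>0$ for which $\sum_i\eta^i\xi_i\phi_i$ is always lexicographic. Let $\Psi(\zeta)\coloneqq\sum_i\eta^{2i}\zeta_i^2$.

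Take further independent variables $\tau_1$, gamma distributed with shape $\frac{p+1}2$ and scale $1$, and $\tau_2$, beta distributed with parameters $(\frac p2+1,\frac p2)$. Let $\tau\coloneqq1/(2\tau_1\tau_2)$. Then $\EE\tau^{p/2}$ is finite and, for $r\in\set{0,\dots,m}$, the duplication formula gives
\[
\EE\tau^r=2^{-r}\cdot\frac{\Gamma(\frac{p+1}2-r)}{\Gamma(\frac{p+1}2)}\cdot\frac{\Gamma(\frac p2+1-r)\,p!}{\Gamma(\frac p2+1)\,(p-r)!}=2^r\,\frac{(p-2r)!}{(p-r)!}.
\]
Define a random vector $c$ by $c_i\coloneqq\sqrt\tau\,\eta^i\xi_i$. Then $\phi_c$ is lexicographic, and
\[
\EE(1+\langle c,\zeta\rangle)^p=\sum_{r=0}^m\binom p{2r}\cdot\EE\tau^r\cdot\frac{(2r)!}{2^rr!}\,\Psi(\zeta)^r=G(\zeta).
\]

Let $\cD$ be the convex cone generated by all the polynomials $(1+\langle c',\zeta\rangle)^p$ with $\phi_{c'}$ lexicographic. If $G\notin\inter\cD$, then some non-zero linear functional $\Lambda$ is non-negative on $\cD$ and has $\Lambda(G)\leq0$. Hence $\Lambda((1+\langle c,\zeta\rangle)^p)=0$ almost surely. This expression is a polynomial in $c$ of degree at most $p$. Fixing a suitable value of $\tau$, we see that it vanishes on a grid with $p+1$ points along each axis, and so it vanishes identically. Its coefficients are positive multiples of the values of $\Lambda$ on the monomials in $\zeta$, so $\Lambda=0$, a contradiction.

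Thus $G$ lies in the interior of a full-dimensional simplex contained in $\cD$. Finitely many generators suffice to express the vertices of this simplex, and these give $\cA$.
\end{proof}

From now on, let $Q\coloneqq\Psi(\Delta\phi)$. This kernel takes non-negative rational values. Since $\Psi$ is diagonal, Lemma~\ref{lem:products} shows that
\begin{equation}\label{eq:powers}
\one_{E_k}Q^r\in W\qquad\text{for all }k\in[h]\text{ and }0\leq r\leq p.
\end{equation}

\begin{lemma}\label{lem:step}
Let $k\in[h]$, and let $K\in\inter\cC$ be tame on each of $E_1,\dots,E_k$. Then there is $K'\in\inter\cC$ that is tame on $E_j$ for $j<k$, agrees with $K$ on $E_j$ for $j>k$, and equals $(a+bQ)^p$ on $E_k$ for some positive rationals $a$ and $b$.
\end{lemma}

\begin{proof}
Choose $\rho>0$ such that $K+B\in\inter\cC$ for every $B\in W$ with $\max_E\abs B<\rho$. Next, fix a rational $\epsilon>0$ such that $2\epsilon^p\max_E\abs{\Delta\phi_c}^p<\rho$ for all $c\in\cA$. Write $K=F(\Delta\phi)$ on $E_k$, where $\deg F\leq p-1$. Finally, let $t$ be a sufficiently large integer.

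The coefficients of $t^{-p}F(t\zeta/\epsilon)$ tend to zero as $t\to\infty$. By Lemma~\ref{lem:moments}, there are therefore weights $\lambda_c\geq0$ with $\sum_{c\in\cA}\lambda_c(1+\langle c,\zeta\rangle)^p=G(\zeta)-t^{-p}F(t\zeta/\epsilon)$. Setting $\zeta=0$ gives $\sum_c\lambda_c\leq2$, and rescaling gives
\begin{equation}\label{eq:weights}
F(\zeta)+\sum_{c\in\cA}\lambda_c\bigl(t+\epsilon\langle c,\zeta\rangle\bigr)^p=\sum_{r=0}^m\binom prt^{p-2r}\epsilon^{2r}\Psi(\zeta)^r.
\end{equation}
For $c\in\cA$ and $\sigma\in\set{-1,1}^{k-1}$, let
\[
f_{c,\sigma}\coloneqq\frac t2\Bigl(\chi_k+\sum_{j<k}\sigma_j3^{k-j}\chi_j\Bigr)+\epsilon\phi_c\in Z.
\]
As $t$ is large, $\Delta f_{c,\sigma}$ has sign $\sigma_j$ on $E_j$ for $j<k$, and it equals $t+\epsilon\Delta\phi_c>0$ on $E_k$. On $E_j$ with $j>k$, it equals $\epsilon\Delta\phi_c$. So $f_{c,\sigma}$ is lexicographic, and
\[
J\coloneqq2^{1-k}\sum_{c,\sigma}\lambda_c\abs{\Delta f_{c,\sigma}}^p\in\cC.
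\]
For $j<k$, the kernel $J$ is tame on $E_j$ by~\eqref{eq:average}. For $j>k$, we have $0\leq J<\rho$ on $E_j$ by the choice of $\epsilon$, and $\one_{E_j}J\in W$ by Lemma~\ref{lem:products}. Now let
\[
B\coloneqq\one_{E_k}\sum_{r=m+1}^p\binom prt^{p-2r}\epsilon^{2r}Q^r-\sum_{j>k}\one_{E_j}J.
\]
By~\eqref{eq:powers}, $B\in W$. Every power of $t$ in the first sum is negative, so $\max_E\abs B<\rho$. It follows that $K'\coloneqq(K+B)+J$ lies in $\inter\cC$. This kernel is tame on $E_j$ for $j<k$ and agrees with $K$ on $E_j$ for $j>k$. On $E_k$, \eqref{eq:weights} and the binomial theorem give $K'=(t+\epsilon^2Q/t)^p$.
\end{proof}

It remains to apply this step to every $E_k$ and to correct the residues of the distances.

\mainthm*
\begin{proof}
Start with the kernel from Lemma~\ref{lem:interior} and apply Lemma~\ref{lem:step} for $k=h,h-1,\dots,1$. We obtain a kernel $g$, equal to $a_k+b_kQ$ on $E_k$ for some positive rationals $a_k$ and $b_k$, such that $g^p\in\inter\cC$. The values of $g$ are positive rationals, so there are arbitrarily large integers $M$ for which every value of $Mg$ is an integer multiple of $q$. By~\eqref{eq:powers}, the kernel $(g+1/M)^p$ lies in $W$, and it tends to $g^p$ as $M\to\infty$. As $\cC$ is a cone, we can therefore fix such an $M$ with
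\[
(Mg+1)^p\in\inter\cC.
\]

Rational-valued functions are dense in $Z$ and in each $V_T$, and the sign conditions defining $\cC$ are open. So the generators $\abs{\Delta f}^p$ with $f$ rational-valued generate a dense convex subcone of $\cC$, which must contain $\inter\cC$. By Carath\'eodory's theorem,
\[
(Mg+1)^p=\sum_{i=1}^L\lambda_i\abs{\Delta f_i}^p,
\]
where the $\lambda_i$ are positive, the $f_i$ are rational-valued, and the kernels $\abs{\Delta f_i}^p\in W$ are linearly independent. In particular, $L\leq\dim W$. The $\lambda_i$ are rational, being the unique solution of a rational linear system.

By Hilbert's solution of Waring's problem~\cite{Hil09}, every positive integer is a sum of $O_p(1)$ $p$th powers of positive integers. Writing $a/b=ab^{p-1}/b^p$, we can thus express each $\lambda_i$ as a sum $\sum_jr_{ij}^p$ of $O_p(1)$ terms with $r_{ij}$ positive and rational. Take the functions $r_{ij}f_i$ as coordinates. By~\eqref{eq:dim}, there are at most $C_ph^{p+1}$ of them, where $C_p$ depends only on $p$. For $(x,y)\in E$, the images of $x$ and $y$ are at $\ell_p$-distance $Mg(x,y)+1$, which is a positive integer congruent to $1$ modulo~$q$. Padding with zeros, we obtain $2^h$ suitable points in $\rationals^n$ whenever $n\geq C_ph^{p+1}$.

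Let $c_p\coloneqq\frac12C_p^{-1/(p+1)}$. If $n\geq C_p$, take $h\coloneqq\lfloor(n/C_p)^{1/(p+1)}\rfloor\geq c_pn^{1/(p+1)}$. If $n<C_p$, two points at distance $1$ suffice. The case $q=2$ gives the bound on $\odd_p(n)$.
\end{proof}

Both upper bounds come from the following lemma. It combines the binomial expansion used for equilateral sets in~\cite{Swa04} with a reduction modulo $2$, in the spirit of the Euclidean argument~\cite{GRS74}.

\begin{lemma}\label{lem:rank}
Let $p$ be a positive integer, let $\sigma\in\set{-1,1}^n$, and let $F(x,y)\coloneqq\sum_i\sigma_i(y_i-x_i)^p$. If $\cP\subseteq\reals^n$ is such that $F(x,y)$ is an odd integer for all distinct $x,y\in\cP$, then $\abs\cP\leq(p-1)n+2$.
\end{lemma}

\begin{proof}
We may assume that $\cP$ is finite and, after a translation, that $0\in\cP$. Consider the matrix indexed by $\cP\setminus\set0$ with entries
\[
F(x,y)-F(x,0)-F(0,y)=\sum_{i=1}^n\sum_{r=1}^{p-1}\sigma_i\binom pr(-x_i)^ry_i^{p-r}.
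\]
The right-hand side shows that its rank over $\reals$ is at most $(p-1)n$. The left-hand side shows that its entries are integers, even on the diagonal and odd elsewhere. Modulo $2$, it thus differs from the identity matrix of order $\abs\cP-1$ by the all-ones matrix. So its rank modulo $2$, and hence its rank over $\reals$, is at least $\abs\cP-2$.
\end{proof}

\evenprop*
\begin{proof}
Apply Lemma~\ref{lem:rank} with $\sigma=(1,\dots,1)$, for which $F(x,y)=\lVert x-y\rVert_p^p$.
\end{proof}

For odd $p$, the lemma applies to subsets that are monotone in every coordinate. We pass to general sets using partial orders, much as in the treatment of the maximum norm in~\cite{GKS23}.

\finiteprop*
\begin{proof}
Let $\cP\subseteq\reals^n$ be an $\ell_p$-odd-distance set. For each $\sigma\in\set{-1,1}^n$ with $\sigma_1=1$, order $\cP$ by setting $x\preceq_\sigma y$ if $\sigma_i(y_i-x_i)\geq0$ for all $i$. Comparable points satisfy $\sum_i\sigma_i(y_i-x_i)^p=\pm\lVert x-y\rVert_p^p$, so every chain has at most $(p-1)n+2$ elements by Lemma~\ref{lem:rank}. Label each $x\in\cP$ with the list of the sizes of the longest chains ending at $x$ in these $2^{n-1}$ orders. Any two distinct points are comparable in at least one of the orders, so they receive different labels. Counting the possible labels gives the bound.
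\end{proof}

\end{document}
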